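\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{note}{Note}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\triangleright}

\tikzset{overpass/.style={preaction={draw=white,line width=6pt}}}
\newcommand{\plusx}{\draw (0,0)--(1,1); \draw[overpass] (0,1)--(1,0);}
\newcommand{\strand}[3]{\draw[#1] plot[domain=0:1,samples=40,variable=\t]
  ({#2+(#3)*\t}:{0.71+1.29*\t});}
\newcommand{\innerbox}[1]{\draw[fill=white] (-.5,-.5) rectangle (.5,.5);
  \node[rotate=#1] at (0,0) {$R$};
  \node at (45:2.3) {$1$}; \node at (-45:2.3) {$2$};
  \node at (-135:2.3) {$3$}; \node at (135:2.3) {$4$};}

\begin{document}

\title{On classifying rational tangles by untwisting}
\author{Claude}
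\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Conway's theorem that the fraction is a complete isotopy invariant of rational tangles. In a shortest construction of a rational tangle all twists have the same sign, so only the trivial tangles have fraction $0$ or $\infty$. The general case follows by undoing the twists of one tangle on the other. The proof needs no flypes, no symmetry of rational tangles, no canonical form, no theory of continued fractions and no presentation of the modular group.
\end{abstract}

\section{Introduction}

A \emph{rational tangle} is a pair of unoriented arcs in a $3$-ball that can be made from two parallel arcs by repeatedly twisting two neighbouring endpoints around each other (Definition~1; see Note~1 for the equivalent topological definition). Tangles $S$ and $T$ are \emph{isotopic}, written $S\sim T$, when some homeomorphism of the ball that fixes the boundary pointwise carries $S$ to $T$. By Reidemeister's theorem \cite{Re}, this happens exactly when their diagrams are related by planar isotopy and Reidemeister moves away from the boundary. Our proof uses no other outside result.

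A sequence of twists determines an element of $\QQ\cup\{\infty\}$, the \emph{fraction} of the tangle: a horizontal twist adds $\pm1$ to the fraction, and a vertical twist adds $\pm1$ to its reciprocal (Definition~2). Conway \cite{Co} discovered that this number classifies rational tangles.

\begin{thm}[Conway, 1970]\label{main}
For rational tangles $S$ and $T$ with fractions $F(S)$ and $F(T)$, we have $S\sim T$ if and only if $F(S)=F(T)$.
\end{thm}

The classical proofs go through two-fold branched covers; see \cite{BZ}. Combinatorial proofs have two halves. The invariance of the fraction was derived from the bracket polynomial by Goldman and Kauffman \cite{GK}. Kauffman and Lambropoulou \cite{KL} derived it in two further ways, from the Tait flyping theorem and from integral colorings. Their coloring argument is already short, and we give a condensed version of it.

The longer half is to construct an isotopy from an equality of fractions. The earlier combinatorial treatments known to us first show, by an induction with flypes, that a rational tangle is unchanged when it is turned over. This Flipping Lemma allows all twists to be moved to two sides of the diagram. Then \cite{GK, KL} write the tangle as a continued fraction, bring it to a canonical form, and use the uniqueness of the canonical expansion of a rational number. Aicardi \cite{Ai} and Salter \cite{Sa} use instead a presentation of $PSL(2,\ZZ)$: they check its relations on tangles and compute the stabilizer of $0$.

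Our purpose is to show that the Flipping Lemma and both of these continuations can be omitted. Instead of bringing two tangles to a common form, we undo the twists of one on the other. It then remains only to recognize a trivial tangle. For this it does not matter on which sides the twists lie, or whether a simplified diagram is unique. It is enough that a change of sign in a sequence of twists always allows us to save a crossing, and this takes one isotopy, the transfer move of \cite{KL}.

In Section 2 we prove that shortest diagrams have constant sign. In Section 3 we define the fraction and prove its invariance. Section 4 contains the proof of Theorem~\ref{main}, followed by comments and an account of the sources of the ideas.

\section{Shortest Diagrams of Rational Tangles}

We draw tangle diagrams in a square, with endpoints at the corners NW, NE, SE and SW. The diagram $[0]$ consists of two horizontal arcs and $[\infty]$ of two vertical arcs. The diagrams $[+1]$ and $[-1]$ are single crossings, whose upper strands lie on the diagonals NW--SE and NE--SW respectively. We write $S+T$ for $S$ joined to the left of $T$, and $S*T$ for $S$ joined on top of $T$. See Figure 1.

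\begin{center}
\begin{tikzpicture}[scale=.9,thick]
\draw (0,1) to[bend right=45] (1,1); \draw (0,0) to[bend left=45] (1,0);
\node at (.5,-.5) {$[0]$};
\begin{scope}[xshift=2cm]
\draw (0,0) to[bend right=45] (0,1); \draw (1,0) to[bend left=45] (1,1);
\node at (.5,-.5) {$[\infty]$};
\end{scope}
\begin{scope}[xshift=4cm]
\plusx \node at (.5,-.5) {$[+1]$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,1)--(1,0); \draw[overpass] (0,0)--(1,1);
\node at (.5,-.5) {$[-1]$};
\end{scope}
\begin{scope}[xshift=9.4cm]
\plusx \draw (-1,0) rectangle (0,1); \node at (-.5,.5) {$T$};
\draw (-1,1)--(-1.2,1.2); \draw (-1,0)--(-1.2,-.2);
\node at (0,-.5) {$T+[+1]$};
\end{scope}
\begin{scope}[xshift=11.8cm]
\plusx \draw (0,1) rectangle (1,2); \node at (.5,1.5) {$T$};
\draw (0,2)--(-.2,2.2); \draw (1,2)--(1.2,2.2);
\node at (.5,-.5) {$T*[+1]$};
\end{scope}
\end{tikzpicture}

Figure 1 - Four elementary diagrams and two twists
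\end{center}

\begin{defn}
A \emph{twist} of sign $\eps=\pm1$ attaches the crossing $[\eps]$ to one of the four sides of a diagram $T$. The \emph{horizontal} twists give $T+[\eps]$ and $[\eps]+T$, and the \emph{vertical} twists give $T*[\eps]$ and $[\eps]*T$. A \emph{twist diagram} of \emph{length} $n\ge0$ is a diagram together with a construction of it from $[0]$ or $[\infty]$ by $n$ twists. A tangle is \emph{rational} if it is isotopic to a twist diagram.
\end{defn}

Twist diagrams are the `twist forms' of \cite{KL}. Three facts are immediate.

\begin{itemize}
\item[(a)] A twist takes isotopic diagrams to isotopic diagrams. Two consecutive twists of opposite signs on the same side cancel, by the second Reidemeister move.
\item[(b)] Two consecutive twists on opposite sides give the same diagram in either order.
\item[(c)] A quarter turn in the plane takes a twist diagram to a twist diagram of the same length. Indeed, it exchanges $[0]$ with $[\infty]$ and $[+1]$ with $[-1]$, and it permutes the sides.
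\end{itemize}

Adjacent sides are dealt with by the following move.

\begin{lem}[Transfer move]\label{transfer}
Let $T$ be obtained from a diagram $R$ by two twists of opposite signs on adjacent sides. Then $T$ is isotopic to a diagram obtained from a quarter turn of $R$ by one twist.
\end{lem}

\begin{proof}
Number the corners $1,2,3,4$, clockwise or counterclockwise, so that the first twist is on side $12$ and the second on side $23$. Outside $R$ there are four strands; let $\alpha_i$ be the one that leaves $R$ at corner $i$. The strands $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ end at the outer corners $3,1,2,4$, and the two crossings are those of $\alpha_1$ with $\alpha_2$ and $\alpha_3$. See Figure 2.

The strand $\alpha_1$ runs along the diagonal $24$ of the first crossing and along the diagonal $13$ of the second. As the signs are opposite, it passes over at both crossings or under at both. So we can lift it above the rest of the diagram, or lower it beneath, and carry it across $R$ with its ends fixed. It now goes around $R$ the other way and crosses only $\alpha_4$. Finally, turn $R$ by a quarter, taking its corners $1,2,3,4$ to the positions $4,1,2,3$. Then $\alpha_2$ and $\alpha_3$ run straight outward, while $\alpha_1$ and $\alpha_4$ form one twist on side $34$.
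\end{proof}

\begin{center}
\begin{tikzpicture}[scale=.85]
\strand{thin}{-45}{90} \strand{thin}{-135}{90} \strand{thin}{135}{0}
\strand{overpass,ultra thick}{45}{-180} \innerbox{0}
\node at (2.6,0) {$\sim$};
\begin{scope}[xshift=5.2cm]
\strand{thin}{-45}{90} \strand{thin}{-135}{90} \strand{thin}{135}{0}
\strand{overpass,ultra thick}{45}{180} \innerbox{0}
\node at (2.6,0) {$\sim$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\strand{thin}{45}{0} \strand{thin}{-45}{0} \strand{thin}{225}{-90}
\strand{overpass,ultra thick}{135}{90} \innerbox{90}
\end{scope}
\end{tikzpicture}

Figure 2 - The transfer move, with $\alpha_1$ drawn thick
\end{center}

Call a twist diagram \emph{shortest} if it is not isotopic to a twist diagram of smaller length.

\begin{prop}\label{sign}
A shortest twist diagram is $[0]$ or $[\infty]$, or else is obtained from a crossing $[\eps]$ by twists that all have sign $\eps$.
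\end{prop}

\begin{proof}
Let $T$ be shortest and of positive length. By (a), each intermediate diagram in a construction of $T$ of this length is also shortest. A vertical twist of $[0]$ or a horizontal twist of $[\infty]$ only makes a curl, which the first Reidemeister move removes. So the first twist produces a crossing $[\eps]$.

Suppose that some twist has sign $-\eps$, and let $\tau$ be the earliest one. Since
\[
[\eps]=[0]+[\eps]=[\eps]+[0]=[\infty]*[\eps]=[\eps]*[\infty],
\]
we may regard the first twist as made on the same side as $\tau$. Using (b), move $\tau$ earlier in the sequence for as long as its predecessor is on the opposite side. It cannot pass the first twist, so it comes to rest directly after a twist of sign $\eps$ on the same side or on an adjacent side. The intermediate diagram ending with $\tau$ can now be shortened, by (a) in the first case and by Lemma~\ref{transfer} and (c) in the second. This is a contradiction.
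\end{proof}

\section{The Fraction and Its Invariance}

\begin{defn}
We attach a vector $v(T)=(p,q)\in\ZZ^2$ to each twist diagram $T$. Put $v([0])=(0,1)$ and $v([\infty])=(1,0)$, and let a twist of sign $\eps$ act by
\begin{equation}\label{rule}
(p,q)\longmapsto
\begin{cases}
(p+\eps q,\ q) & \text{if it is horizontal,}\\
(p,\ q+\eps p) & \text{if it is vertical.}
\end{cases}
\end{equation}
Changing $\eps$ to $-\eps$ inverts these linear maps, so $v(T)\neq(0,0)$. The \emph{fraction} of $T$ is $F(T)=p/q\in\QQ\cup\{\infty\}$.
\end{defn}

Thus a horizontal twist adds $\eps$ to $F$ and a vertical twist adds $\eps$ to $1/F$, so $F$ is the usual fraction \cite[Definition 8]{KL}. For example, starting from $[0]$, three positive horizontal twists, two negative vertical twists and two positive horizontal twists give $2+1/(-2+\frac13)=\frac75$.

To see that $F$ depends only on the isotopy class, we recover it from colorings. A \emph{coloring} of a diagram assigns an integer to each arc, in such a way that a strand of color $x$ passing under an arc of color $y$ emerges with the color $x\tr y:=2y-x$. This condition does not depend on the direction of travel. Write $a,b,c,d$ for the colors at NW, NE, SW, SE. We call $(u,w)=(b-a,\ b-d)$ the \emph{differences} of the coloring, and we let $\Lambda(T)\subset\ZZ^2$ be the set of differences of all colorings of $T$.

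\begin{lem}\label{moves}
If $S\sim T$, then $\Lambda(S)=\Lambda(T)$.
\end{lem}

\begin{proof}
In the disc where a Reidemeister move takes place, a coloring is given by a free choice of color at one end of each strand. The colors at the other ends are the same before and after the move. For the three moves this is expressed by the identities
\[
x\tr x=x,\qquad (x\tr y)\tr y=x,\qquad (x\tr y)\tr z=(x\tr z)\tr(y\tr z),
\]
where both sides of the last one equal $x-2y+2z$. So each coloring can be carried through the move with no change outside the disc.
\end{proof}

\begin{lem}\label{colors}
Every coloring of a twist diagram $T$ satisfies $a+d=b+c$, and $\Lambda(T)=\ZZ\, v(T)$.
\end{lem}

\begin{proof}
The equation $a+d=b+c$ says that `right minus left' equals $u$ on both horizontal sides of the square, and that `top minus bottom' equals $w$ on both vertical sides. For $[+1]$ the coloring condition reads $a=d=(b+c)/2$, and for $[-1]$ it reads $b=c=(a+d)/2$. So a colored crossing $[\eps]$ satisfies the equation and has $u=\eps w$.

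The lemma is clear for $[0]$ and $[\infty]$. Assume it for $T$, and attach $[\eps]$ to a side of $T$. One attached end belongs to the upper strand of the crossing and the other to the lower strand. Hence each coloring of $T$ extends uniquely, and every coloring of the new diagram arises in this way.

Let the coloring of $T$ have differences $(u,w)$. If the twist is horizontal, the crossing shares a vertical side with $T$, so its own differences are $(\eps w,w)$. Adding along the top and along the bottom, we see that the new diagram satisfies the equation and has differences $(u+\eps w,\ w)$. If the twist is vertical, the crossing has differences $(u,\eps u)$, and adding along the left and the right gives the equation and the differences $(u,\ w+\eps u)$. So $\Lambda$ changes by the same linear map \eqref{rule} as $v$.
\end{proof}

\begin{thm}\label{invariant}
Isotopic twist diagrams have equal fractions.
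\end{thm}

\begin{proof}
If $S\sim T$, then $\ZZ\,v(S)=\ZZ\,v(T)$ by Lemmas \ref{moves} and \ref{colors}, so $v(S)=\pm v(T)$.
\end{proof}

\section{The Proof of Conway's Theorem}

\begin{lem}\label{trivial}
Let $B$ be $[0]$ or $[\infty]$. If $U$ is a twist diagram with $F(U)=F(B)$, then $U\sim B$.
\end{lem}

\begin{proof}
By Theorem~\ref{invariant} we may take $U$ to be shortest. The crossing $[\eps]$ has $\eps F=1$, and a twist of sign $\eps$ adds $1$ either to $\eps F$ or to its reciprocal. So every diagram obtained from $[\eps]$ by such twists has $0<\eps F<\infty$. Since $F(U)$ is $0$ or $\infty$, Proposition~\ref{sign} leaves only $U=[0]$ and $U=[\infty]$, and the fraction shows that $U=B$.
\end{proof}

\begin{thm}\label{complete}
If $S$ and $T$ are twist diagrams with $F(S)=F(T)$, then $S\sim T$.
\end{thm}

\begin{proof}
Write $T=\tau_n\cdots\tau_1B$, where $B$ is $[0]$ or $[\infty]$ and the $\tau_i$ are twists. Let $\bar\tau_i$ be the twist on the same side as $\tau_i$ with the opposite sign, and put
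\[
U=\bar\tau_1\cdots\bar\tau_n\,S .
\]
By \eqref{rule}, $\tau_i$ and $\bar\tau_i$ act on fractions by mutually inverse maps, so $F(S)=F(T)$ gives $F(U)=F(B)$. Hence $U\sim B$ by Lemma~\ref{trivial}, and by (a)
\[
S\ \sim\ \tau_n\cdots\tau_1U\ \sim\ \tau_n\cdots\tau_1B\ =\ T. \qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Represent the two tangles by twist diagrams. The two implications are Theorems \ref{invariant} and \ref{complete}. \hfill Q.E.D.

\bigskip
We add two standard comments, neither of which is used above.

\begin{note}
One may also call a tangle $T$ rational when there is a homeomorphism of pairs $h\colon(B^3,[0])\to(B^3,T)$. This gives the same class. Indeed, each twist is realized by a homeomorphism of the ball that restricts to a half-twist of two neighbouring endpoints, so twist diagrams have this property. Conversely, given $h$, we may assume that it preserves orientation, by composing with the reflection in the plane of $[0]$. The half-twists generate the mapping class group of the sphere with four marked points \cite[Theorem 4.5]{Bi}. So there are a twist diagram $T'$ and a homeomorphism $g\colon(B^3,[0])\to(B^3,T')$ which, after an adjustment in a collar, agrees with $h$ on the boundary. Then $hg^{-1}$ shows that $T'\sim T$.
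\end{note}

\begin{note}
Every element of $\QQ\cup\{\infty\}$ occurs as a fraction. If $p$ and $q$ are both nonzero, one of the maps \eqref{rule} lowers $|p|+|q|$. Repeating this leads from $p/q$ to $0$ or $\infty$, and reversing the steps constructs a tangle with fraction $p/q$.
\end{note}

\bigskip
\noindent\textbf{Sources of the ideas.} Colorings go back to Fox \cite{Fo}. The diagonal sum rule $a+d=b+c$, the formula $F=(b-a)/(b-d)$ and their use in proving invariance come from \cite[Section 5]{KL}. Lemma~\ref{transfer} is the transfer move of \cite[Proposition 2]{KL}, where it is applied to tangles already in continued fraction form. Proposition~\ref{sign} is a version of the fact that rational tangles are alternating, which for rational knots goes back to Goeritz and to Bankwitz and Schumann; see the history in \cite{KL}.

Untwisting a tangle to fraction $0$ is the idea of Conway's rope trick, described in \cite{Sa, Ta}. The case $B=[0]$ of Lemma~\ref{trivial} is singled out in \cite[Proposition 3.1]{Sa}, where it is deduced from the Flipping Lemma and the presentation of $PSL(2,\ZZ)$. Our use of signs is akin to Alperin's proof of that presentation \cite{Al}.

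What we have added is the observation that the shortening argument works directly on arbitrary twist diagrams, with twists on all four sides, and that together with untwisting it already gives the whole classification.

\end{document}
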